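\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\tO}{\widetilde O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bX}{\mathbf X}
\newcommand{\bP}{\mathbf P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}
\title[Which geodesics carry clustering layers]{On the Ambrosetti--Malchiodi--Ni conjecture on planar domains: which geodesics carry clustering concentration layers}
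\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of
$$\ve^2\,\mathrm{div}(\fa\nabla u)-Vu+u^p=0\ \text{ in }\Omega\subset\R^2,\qquad \fa\nabla u\cdot\nu=0\ \text{ on }\partial\Omega,$$
with $N\ge2$ layers collapsing onto a non-degenerate free boundary geodesic $\Gamma$ of the Ambrosetti--Malchiodi--Ni metric. S.~Wei and J.~Yang found such solutions under a positivity condition along $\Gamma$ and exact identities at its endpoints.

(1). If $\Gamma$ is elliptic as a billiard orbit, we need none of these conditions. For an arbitrary $\Gamma$ we replace them by an open condition. The solutions exist for all small $\ve$ outside a set of density zero.

(2). We classify all non-degenerate geodesics. The weakly elliptic ones carry clusters for every pair $(\fa,V)$ inducing the given metric, the stable ones for no pair, and the remaining ones for some pairs but not for others.
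\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth bounded domain and let $p>1$. This paper is about concentration on curves, as $\ve\to0$, for the problem
\begin{equation}\label{P}
\ve^2\,\mathrm{div}(\fa\nabla u)-Vu+u^p=0,\quad u>0\quad\text{in }\Omega,\qquad \fa\nabla u\cdot\nu=0\quad\text{on }\partial\Omega .
\end{equation}
Here $V>0$ is smooth on $\bar\Omega$, $\fa$ is a smooth field of positive definite symmetric matrices, and $\nu$ is the outer normal.

\medskip\noindent$\bullet$
For $\fa=I$ and $V=1$, \eqref{P} is the problem of Lin, Ni and Takagi \cite{LNT}. J.~Wei and J.~Yang obtained one layer along a segment orthogonal to $\partial\Omega$ in \cite{WY07}. Under restrictions on the boundary curvatures they obtained several layers in \cite{WY08}, following the work of del Pino, Kowalczyk and Wei \cite{dPKW08} on the Allen--Cahn equation.

\medskip\noindent$\bullet$
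For variable $V$, Ambrosetti, Malchiodi and Ni \cite{AMN} conjectured that concentration occurs, along a sequence $\ve\to0$, on every non-degenerate stationary submanifold of a weighted volume which meets $\partial\Omega$ orthogonally. Single layers were constructed along closed planar curves in \cite{dPKW07}, and along arcs ending on $\partial\Omega$ in \cite{WXY}.

\medskip\noindent$\bullet$
Clusters for variable coefficients were constructed by S.~Wei and J.~Yang \cite{WY}. To describe their theorem and ours, set $\sigma=\frac{p+1}{p-1}-\frac12$ and
\begin{equation}\label{metrics}
g=V\fa^{-1},\qquad m=V^{\frac2{p-1}}\sqrt{\det\fa},\qquad \hat g=m^2g=V^{2\sigma}(\det\fa)\,\fa^{-1}.
\end{equation}
Layers have width of order $\ve$ in the metric $g$, and the weighted length in the conjecture is the length in $\hat g$. Our first assumption is:
\begin{itemize}
\item[\bf(A1).] \emph{$\Gamma\subset\bar\Omega$ is an embedded $\hat g$-geodesic arc. It meets $\partial\Omega$ exactly at its two endpoints, and does so $\hat g$-orthogonally.}
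\end{itemize}
Let $s\in[0,T]$ be the $\hat g$-arclength. The second variation of the length is
\begin{equation}\label{q}
q(y,y)=\int_0^T(y'^2-Ky^2)\,ds-\kappa_0y(0)^2-\kappa_1y(T)^2,
\end{equation}
where $K$ is the Gauss curvature of $\hat g$ and $\kappa_0,\kappa_1$ are the geodesic curvatures of $\partial\Omega$ at the endpoints. Write
$$Jy=y''+Ky,\qquad B_0y=y'(0)+\kappa_0y(0),\qquad B_1y=y'(T)-\kappa_1y(T),\qquad \psi=m|_\Gamma .$$
\begin{itemize}
\item[\bf(A2).] \emph{$\Gamma$ is non-degenerate: $Jy=0$ and $B_0y=B_1y=0$ imply $y=0$.}
\end{itemize}
We call $\Gamma$ \emph{stable} if $q$ is positive definite, and \emph{unstable} otherwise. In \cite[Theorem 1.1]{WY} it is further assumed that $\Gamma$ separates $\Omega$, that $\fa$ is diagonal and is scalar at the endpoints, and that
\begin{equation}\label{WYcond}
J\psi>0\ \text{ on }[0,T],\qquad B_0\psi=B_1\psi=0
\end{equation}
(see Remark \ref{remWY}). The conclusion there is that clusters exist along some sequence $\ve\to0$.

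It turns out that the decisive property is a dynamical one. Travelled back and forth, $\Gamma$ is a periodic orbit of the billiard in $(\Omega,\hat g)$. For $i=0,1$ let $R_i,D_i$ be the solutions of $Jy=0$ for which $(y,B_iy)$ equals $(1,0)$ and $(0,1)$, respectively, at $s=iT$. Put
$$\mathfrak d=R_0(T)\,B_1D_0 .$$
The linearized return map of the billiard has trace $4\mathfrak d-2$. Accordingly $\Gamma$ is called \emph{elliptic} if $0<\mathfrak d<1$. When $K=0$ this reads $0<(1-\kappa_0T)(1-\kappa_1T)<1$. We call $\Gamma$ \emph{weakly elliptic} if $0<\mathfrak d<1$ holds with $K+\lambda$ in place of $K$ for all small $\lambda>0$. This class consists of the elliptic geodesics and some of those with $\mathfrak d\in\{0,1\}$.

Let $w$ be the even positive decaying solution of $w''-w+w^p=0$. Near $\Gamma$ we use the coordinates $(t,\theta)$ of Section \ref{s2}, where $t$ is the signed $g$-distance to $\Gamma$ and $\theta\in[0,\ell]$ extends the $g$-arclength. Let $\chi(t)$ be a fixed cut-off function equal to $1$ near $t=0$. An \emph{$N$-cluster} along $\Gamma$ is a sequence of solutions of \eqref{P}, with $\ve\to0$, of the form
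\begin{equation}\label{form}
u=V^{\frac1{p-1}}\Big[\chi(t)\sum_{j=1}^Nw\Big(\frac t\ve-f_j(\theta)\Big)+\varphi\Big],
\end{equation}
where
\begin{equation}\label{class}
\|\varphi\|_{L^\infty(\Omega)}\le C\sqrt\ve,\qquad \|f_j\|_{C^1}\le|\ln\ve|^C,\qquad f_{j+1}-f_j\ge(2-o(1))|\ln\ve| .
\end{equation}
The solutions described in \cite{WY} are of this kind.

\begin{theorem}\label{T1}
Assume {\bf(A1)}--{\bf(A2)} and let $N\ge2$. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\Gamma$ is weakly elliptic;
\item[(ii)] $J\psi>0$ on $[0,T]$ and $|B_0\psi|+|B_1\psi|<\kappa_*$, for a certain $\kappa_*=\kappa_*(N,T,K,\psi)>0$.
\end{itemize}
Then there are $\mu>0$ and a set $\mathcal E$ with $|\mathcal E\cap(0,\ve)|=O(\ve^{1+\mu})$ such that, for every small $\ve\notin\mathcal E$, problem \eqref{P} has a solution \eqref{form} with
\begin{gather*}
\|\varphi\|_\infty\le\ve^{\frac12+\mu},\qquad \|f_j\|_\infty\le C|\ln\ve|,\qquad\|f_j\|_{C^1}\le C|\ln\ve|^2,\\
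f_{j+1}-f_j\ge2|\ln\ve|-2\ln|\ln\ve|-C,\qquad |f_1+\dots+f_N|\le\ve^\mu .
\end{gather*}
The $f_j$ approximately solve a Jacobi--Toda system, in the sense of Proposition \ref{Pred}. If \eqref{WYcond} holds, one can also arrange that $f_{j+1}-f_j=(2+o(1))|\ln\ve|$ uniformly.
\end{theorem}

Condition (i) involves only the metric $\hat g$. The second result shows that it is the best possible condition of this type.

\begin{theorem}\label{T2}
Fix a smooth metric $\hat g$ on $\bar\Omega$ and an arc $\Gamma$ satisfying {\bf(A1)}--{\bf(A2)}. Consider all pairs $(\fa,V)$ that induce $\hat g$ through \eqref{metrics}.
\begin{itemize}
\item[(a)] If $\Gamma$ is weakly elliptic, every pair admits $N$-clusters along $\Gamma$ for every $N\ge2$.
\item[(b)] If $\Gamma$ is unstable and not weakly elliptic, some pair admits $N$-clusters for every $N\ge2$, and some other pair admits $N$-clusters for no $N\ge2$.
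\item[(c)] If $\Gamma$ is stable, no pair admits an $N$-cluster with $N\ge2$.
\end{itemize}
\end{theorem}

\begin{remark}\label{remWY}
The normal field of unit $g$-length has $\hat g$-length $\psi$, and in the coordinates of \cite{WY} it is represented by the function $1/\beta$. The quantity $\tau_2$ of that paper is $\beta$ times its Jacobi operator applied to $1/\beta$. The admissibility conditions there say that $1/\beta$ satisfies the boundary conditions. Thus these hypotheses are \eqref{WYcond}, and case {\rm(ii)} contains \cite[Theorem 1.1]{WY}.
\end{remark}

\begin{remark}\label{remEx}
The smallness condition in {\rm(ii)} cannot be deleted, even for unstable $\Gamma$. Let $\hat g$ be Euclidean and let $\Gamma=[-1,1]$ be the major axis of a non-circular ellipse. We show in Section \ref{s7} that there is no cluster with $N\ge2$ if $\psi>2s\psi'$ on $[-1,1]$. This applies to $\psi=1+s^2/4$, for which $J\psi>0$, and also to constant coefficients. All our non-existence statements refer to the class \eqref{form}--\eqref{class}.
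\end{remark}

\begin{remark}
In \cite{dPKWY,WY} the gaps between layers are nearly constant. Here the layers may separate and collide, as in \cite{dPKW08} and in the two-layer Allen--Cahn solutions which Liu, Pacard and Wei \cite{LPW} build on non-degenerate bouncing Jacobi fields. We prove that a shooting map has odd degree, so no non-degeneracy of the reduced solution is required. The resonance analysed in \cite{dPKW07} then needs a new treatment, because the resonant values of $\ve$ depend on the unknown positions of the layers. See Section \ref{s61}.
\end{remark}

The paper is organized as follows.
\begin{itemize}
\item[1.] Section \ref{s2} introduces coordinates, and Section \ref{s3} reduces Theorem \ref{T1} to two propositions.
\item[2.] Section \ref{s4} constructs a finite dimensional family of candidate solutions. Their reduced equations are derived in Section \ref{s5}.
\item[3.] Section \ref{s6} selects the parameters and computes the degree.
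\item[4.] Section \ref{s7} proves Theorem \ref{T2}.
\end{itemize}

\section{Geometric preliminaries}\label{s2}

\subsection{Modified Fermi coordinates}
Substitute $u=V^{1/(p-1)}v$. By the maximum principle, \eqref{P} amounts to finding $v\not\equiv0$ with
\begin{equation}\label{Pv}
S(v):=\cA v-v+v_+^p=0\ \text{ in }\Omega,\qquad \cB v=0\ \text{ on }\partial\Omega.
\end{equation}
Here $\cA v=\ve^2[m^{-1}\mathrm{div}_g(m\nabla_gv)+c_0v]$ and $\cB v=\ve(\partial_{\nu_g}v+c_1v)$, with fixed smooth functions $c_0,c_1$. From now on, distances and gradients in estimates refer to the metric $\ve^{-2}g$.

Extend $g$ and $\Gamma$ slightly beyond $\bar\Omega$, and let $(t,\tilde\theta)$ be Fermi coordinates for $g$. By orthogonality the two boundary arcs are $\tilde\theta=\varphi_0(t)$ and $\tilde\theta=\ell+\varphi_1(t)$, with $\varphi_i=O(t^2)$. Set $\theta=\ell(\tilde\theta-\varphi_0)/(\ell+\varphi_1-\varphi_0)$. A thin tube around $\Gamma$ becomes $\{|t|<t_0,\ 0\le\theta\le\ell\}$, and
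$$g^{tt}=1,\qquad H:=g^{t\theta}=b(\theta)t+O(t^2),\qquad G:=g^{\theta\theta}=1+k(\theta)t+O(t^2).$$
Let $\fm=m\sqrt{\det g}$ in these coordinates. On $\Gamma$ we have $\fm=\psi$ and $ds=\psi\,d\theta$.

\subsection{Stationary and non-degenerate curves}\label{s22}
The graph $t=h(\theta)$ has $\hat g$-length $\int\fm\,(1-2Hh_\theta+Gh_\theta^2)^{1/2}d\theta$. Hence {\bf(A1)} gives $\fm_t(0,\theta)=0$. The second variation is
$$\int_0^\ell\big(\psi h_\theta^2-2\psi b\,hh_\theta+\fm_{tt}h^2\big)\,d\theta=q(\psi h,\psi h),$$
where $\fm_{tt}$ is taken at $t=0$. With $P=\psi(h_\theta-bh)$, its Euler--Lagrange system is
\begin{equation}\label{Ham}
h_\theta=P/\psi+bh,\qquad P_\theta=\fm_{tt}h-b(P+\psi bh).
\end{equation}
The substitution
\begin{equation}\label{subst}
y=\psi h,\qquad \pi=P/\psi+(\psi'+b)h,\qquad '=d/ds,
\end{equation}
therefore turns \eqref{Ham} into $y'=\pi$, $\pi'=-Ky$. An extra term in $P_\theta$ appears in $\pi'$ divided by $\psi^2$. At the endpoints $P/\psi=B_i(y,\pi)$, where $B_i(y,\pi)$ means $B_iy$ with $\pi$ in place of $y'$.

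\subsection{Local forms of the differential operators}
Let $x=t/\ve$ and $z=\theta/\ve$, and let a dot denote $d/dz$. Since $\fm_t=O(t)$,
\begin{equation}\label{Aloc}
\cA v=v_{xx}+Gv_{zz}+2Hv_{xz}+\ve O(t)v_x+\ve\big(b+\psi_\theta/\psi+O(t)\big)v_z+\ve^2c_0v .
\end{equation}
On the two boundary arcs we divide $\cB$ by the coefficient of $v_z$, so that
\begin{equation}\label{Bloc}
\cB v=v_z+G^{-1}Hv_x+\ve c_2(t)v\qquad(z=0,\ \ell/\ve).
\end{equation}

\section{Outline of the proof}\label{s3}

We have $w(x)=C_pe^{-|x|}(1+O(e^{-(p-1)|x|}))$, and we put $\varrho=\int_\R w'^2$. The operator $\partial_x^2-1+pw^{p-1}$ has two non-negative eigenvalues. One is $0$, with eigenfunction $w'$. The other is $\lambda_0=\frac14(p-1)(p+3)$, with eigenfunction $Z=\mathrm{const}\cdot w^{(p+1)/2}$, $\int Z^2=1$. The rest of the spectrum is negative and separated from $0$. Let $L=2|\ln\ve|-2\ln|\ln\ve|+O(1)$ be a number satisfying
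\begin{equation}\label{L}
L^2e^L=2C_p^2\varrho^{-1}\ve^{-2}(1+O(\ve)).
\end{equation}
The symbol $\tO(\cdot)$ means $O(\cdot)$ up to a factor $\ve^{-o(1)}$. For instance, $L^C$ and $e^{C\sqrt L}$ are $\tO(1)$.

\subsection{The shooting map}
For $y\in\R^N$ let $\alpha_j\cdot y=y_{j+1}-y_j$, and let $\rho_j=j-\frac{N+1}2$. Then $\alpha_j\cdot\rho=1$ and $\rho=\sum_j\frac{j(N-j)}2\alpha_j$. Define
$$U(s,y)=\sum_{j=1}^{N-1}U_j,\qquad U_j=\omega(s)\,e^{L(1-\alpha_j\cdot y/\psi(s))},\qquad \cN(a)=\big(|a|^2+U(0,a)\big)^{1/2}.$$
Here $\omega=1$, except in Sections \ref{s62}--\ref{s64}, where other smooth positive weights occur. Put $\mathsf k=k/\psi^2$. For $a,I\in\R^N$ let $y(s;a,I)$ solve the Jacobi--Toda system
\begin{equation}\label{JT}
y''+Ky+\nabla_yU=\mathsf k\,I,\qquad y(0)=a,\qquad B_0y=0 .
\end{equation}
Set $\cS_L(a,I)=B_1y$ and $\cS_L(a)=\cS_L(a,0)$.

\begin{lemma}\label{Lode}
Let $\cN(a)\le M$, $|I|\le1$ and $L\ge1$. With constants depending on $M$ but not on $L$,
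$$|y|+|y'|+U\le C,\qquad \int_0^TU\,ds\le C/L .$$
The derivatives of order $n$ of $(y,y')$ in $(a,I)$ are at most $e^{C_n\sqrt L}$. Errors of size $\ve^c$, $c>0$, in the initial data and in the first order form of \eqref{JT} change $(y,y')$ by $\tO(\ve^c)$.
\end{lemma}

\begin{proof}
Let $h=y-\psi\rho$, so that $U_j=\omega e^{-L\alpha_j\cdot h/\psi}$. At fixed $h$ we have $|\partial_sU_j|\le CU_j(1+|\ln U_j|)$. Thus $\mathcal H=1+\frac12|h|^2+\frac12|h'|^2+U$ satisfies $|\mathcal H'|\le C\mathcal H(1+\ln\mathcal H)$ and is bounded. Multiplying \eqref{JT} by $\rho$ and integrating gives $L\int U\le C$.

Next, $|\nabla_y^nU|\le C_nL^nU$. In the variables $(\sqrt L\,y,y')$ the linearized system has coefficients $O(\sqrt L+L^{3/2}U)$, whose integral is $O(\sqrt L)$. The same bound holds within distance $1/L$ of $y$. The remaining claims follow from Gronwall's inequality and induction on $n$.
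\end{proof}

We shall twice use a classical parity property of the Brouwer degree.

\begin{lemma}\label{Lpar}
Let $\cO\subset\R^N\times\R^N$ be bounded, open and invariant under $(a,\beta)\mapsto(a,-\beta)$. Let $F=(F_1,F_2):\bar\cO\to\R^N\times\R^N$ be continuous and non-zero on $\partial\cO$, with $F_1$ even and $F_2$ odd in $\beta$. Then
$$\deg(F,\cO)\equiv\deg\big(F_1(\cdot,0),\cO\cap\{\beta=0\}\big)\pmod 2 .$$
\end{lemma}

\begin{proof}
We may take $F$ smooth. By Sard's theorem, for almost every small vector $c$ and matrix $\mathsf A$, all zeros of $(F_1-c,F_2-\mathsf A\beta)$ are non-degenerate. (Where $\beta=0$ the Jacobian is block diagonal.) The zeros with $\beta\ne0$ come in pairs, and the others are the zeros of $F_1(\cdot,0)-c$.
\end{proof}

\subsection{The two main steps}
Consider the following property.
\begin{itemize}
\item[\bf(D).] \emph{There are $M\ge1$, $c>0$ and, for all large $L$, open sets $\cO_L\subset\{\cN\le M\}$ such that $|\cS_L|\ge c$ on $\partial\cO_L$ and $\deg(\cS_L,\cO_L)$ is odd.}
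\end{itemize}

\begin{proposition}\label{Pred}
Assume {\bf(D)}. There is $\mu>0$, independent of the sets $\cO_L$, with the following property. For all large $n$, and all $\sqrt{\lambda_0}\,\ell/\ve\in[n\pi,(n+1)\pi]$ outside a set of measure at most $n^{-\mu}$, problem \eqref{P} has a solution \eqref{form} with $\|\varphi\|_\infty\le\ve^{1/2+\mu}$, $\|f\|_{C^1}\le C_ML^2$ and
$$\|f-L\,y(\cdot\,;a,0)/\psi\|_\infty+L|\cS_L(a)|\le\ve^{2\mu}\qquad\text{for some }a\in\cO_L .$$
\end{proposition}

\begin{proposition}\label{Pdeg}
Each of the conditions {\rm(i)}, {\rm(ii)} implies {\bf(D)}. Under \eqref{WYcond}, given $\eta_0>0$, one can also require $|y(\cdot\,;a,0)-\psi\rho|\le\eta_0$ for $a\in\cO_L$, with $M$ independent of $\eta_0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T1}]
Combine the two propositions with Lemma \ref{Lode}. The values of $\ve$ excluded at step $n$ have measure $O(n^{-2-\mu})$, which gives the bound on $\mathcal E$. The sum $\sum_jy_j(\cdot\,;a,0)$ is a multiple of $R_0$, and $B_1R_0\neq0$. Hence this sum is $O(|\cS_L(a)|)$, which gives the bound on $\sum f_j$. For the last assertion let $\eta_0\to0$ sufficiently slowly as $n\to\infty$.
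\end{proof}

\section{The approximate solutions and their correction}\label{s4}

\subsection{The approximate solutions}
Let $\bar p=\min(p,2)$ and $A=\ve^{1/2+\delta}$, where $\delta>0$ is fixed in \eqref{delta}. Let $\mathcal K$ be the convex set of all $X=(f,\dot f,e,\dot e)\in\R^{4N}$ with
$$|f|\le L^2,\qquad f_{j+1}-f_j\ge L-\ln L,\qquad|\dot f|\le\ve L^3,\qquad|e|,|\dot e|\le LA .$$
For now the four entries are independent variables. Given a continuous path $X:[0,\ell/\ve]\to\mathcal K$, let $w_j,w_j',Z_j,Z_j'$ be the functions $w,w',Z,Z'$ evaluated at $x-f_j(z)$ and multiplied by $\chi(t)$. The cut-off causes errors $O(e^{-c/\ve})$, which we do not display. As in \cite{dPKW07}, we include the resonant modes in the approximation:
$$W=\sum w_j,\qquad\mathcal Z=\sum e_jZ_j,\qquad\mathbf w=W+\mathcal Z,\qquad Y_j=w_j'+e_jZ_j' .$$
The bracket $\langle\cdot,\cdot\rangle$ is the integral of a product in $x$ at fixed $z$. Let $d$ be the distance to the union of the curves $x=f_j(z)$, and let $d_\partial$ be the distance to their endpoints. If the tube is thin, $W\le Ce^{-4d/5}$.

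Let $w_{(1)}\ge w_{(2)}$ be the two largest of the $w_j$ at a point. Then $w_{(1)}w_{(2)}=\tO(\ve^2)$, and so
\begin{equation}\label{inter}
0\le\sum_j(W^{p-1}-w_j^{p-1})w_j=W^p-\sum_jw_j^p\le Cw_{(1)}^{p-1}w_{(2)}=\tO(\ve^{\bar p}).
\end{equation}
Define $\mathbf N(\varphi)=(W+\varphi)_+^p-W^p-pW^{p-1}\varphi$ and
$$\mathbf E=(\cA-1)\mathbf w+W^p+pW^{p-1}\mathcal Z-G\sum_j\big[-\ddot f_jY_j+(\ddot e_j+\lambda_0e_j)Z_j\big].$$
When $\cA\mathbf w$ is expanded by the chain rule, $\ddot f$ and $\ddot e$ cancel. So $\mathbf E$ is a function of the point and of $X(z)$, and it is defined for every continuous path. By \eqref{Aloc} and \eqref{inter},
\begin{equation}\label{E}
\mathbf E=\tO(\ve^{3/2}+\ve^{\bar p}),\qquad\partial_X\mathbf E=o(1).
\end{equation}

\subsection{The linear problem}
With $\Lambda=\lambda_0+1$, set
$$\mathcal L\phi=(\cA-1+pW^{p-1})\phi-\Lambda G\sum_j\big(\langle\phi,w_j'\rangle Y_j+\langle\phi,Z_j\rangle Z_j\big).$$

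\begin{lemma}\label{Llin}
There are $\gamma\in(0,\frac12)$ and $C$, independent of $\delta$, such that the following holds for small $\ve$. Let $f$ be $\gamma$-Lipschitz, and let $\varpi>0$ be a function with $\ln\varpi$ $\gamma$-Lipschitz. Suppose that $|F|\le\varpi$ in $\Omega$ and $|F_0|+|\nabla_{\rm tan}F_0|\le\varpi$ on $\partial\Omega$. Then $\mathcal L\phi=F$, $\cB\phi=F_0$ has a unique solution in $W^{2,4}(\Omega)$, and $|\phi|+|\nabla\phi|\le C\varpi$. The same holds for the operator $\cA-1$ with $\gamma=\frac34$.
\end{lemma}

\begin{proof}
The problem is a compact perturbation of a Neumann problem. By the Fredholm alternative and local estimates, it suffices to prove the a priori bound $|\phi|\le C\varpi$.

If it fails, there is a sequence with $\ve,\gamma\to0$, with data $o(1)\varpi$, and with $\max|\phi|/\varpi=1$. Centre at a maximum point and divide by the value of $\varpi$ there. Pass to the limit, reflecting evenly if the limit domain is a half-plane. We get a bounded non-zero function on $\R^2$. If $d\to\infty$ at the centres, it solves $\Delta\phi=\phi$, which is impossible. Otherwise it solves $\phi_{zz}=\mathsf H\phi$, where
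$$\mathsf H=-\partial_x^2+1-pw^{p-1}+\Lambda(w'\otimes w'+Z\otimes Z)\ge c>0\quad\text{on }L^2(\R).$$
Since $\Delta\phi-\phi$ decays exponentially in $x$, so do $\phi$ and its derivatives. The bounded function $n(z)=\int\phi^2dx$ then satisfies $\ddot n\ge2cn$, so it vanishes. This is a contradiction.

For $\cA-1$ the limit solves $\Delta\phi=\phi$ and grows at most like $e^{\frac34|(x,z)|}$. It vanishes by the mean value formula for this equation.
\end{proof}

We now fix $\delta$ with
\begin{equation}\label{delta}
0<4\delta<\min\{\bar p-1,\ \gamma/2\}.
\end{equation}
Extend $\theta=\ve z$ smoothly to $\bar\Omega$, and fix $\gamma_1>0$ such that $\gamma_1z$ is $\gamma$-Lipschitz. Write $\|\cdot\|_*=\sup e^{-\gamma_1z}|\cdot|$.

\begin{lemma}\label{Lphi}
For every continuous path in $\mathcal K$ with $f$ $\gamma$-Lipschitz, the problem
$$\mathcal L\phi=-\mathbf E-\mathbf N(\mathcal Z+\phi),\qquad\cB\phi=-(\cB-\partial_z)\mathbf w$$
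has a solution $\phi=\phi[X]$ with
\begin{equation}\label{phi}
|\phi|+|\nabla\phi|\le C\varpi,\qquad\varpi=\ve L^2e^{-\gamma d_\partial}+L^2A^2e^{-\gamma d}+\ve^{1+4\delta}.
\end{equation}
Moreover $\|\phi[X]-\phi[\tilde X]\|_*\le o(1)\|X-\tilde X\|_*$.
\end{lemma}

\begin{proof}
Since $|\mathcal Z|\le CLAW$, we have $|\mathbf N(\mathcal Z)|\le CL^2A^2W^p$. By \eqref{Bloc} and \eqref{E}, all the data at $\phi=0$ are thus $O(\varpi)$. On arguments of size $o(1)$, $\mathbf N$ has Lipschitz constant $o(1)$. Lemma \ref{Llin} and the contraction principle give $\phi$.

Now subtract the problems for $X$ and $\tilde X$. The bound $|\partial_fW|\le CW$ shows that $W^{p-1}$ is Lipschitz in $f$ and that $\partial_f\mathbf N=o(1)$, also when $p<2$. So the difference solves the linear problem with data bounded by $o(1)e^{\gamma_1z}(\|X-\tilde X\|_*+\|\phi-\tilde\phi\|_*)$. Apply Lemma \ref{Llin} with the weight $e^{\gamma_1z}$.
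\end{proof}

\subsection{A Cauchy problem for the parameters}
We treat $z$ as a time variable, in the spirit of \cite{Ki}. For $\cN(a)\le M$ and $\beta\in\R^N$, $|\beta|\le1$, consider
\begin{equation}\label{Cauchy}
\begin{gathered}
\ddot f_j=\Lambda\langle\phi,w_j'\rangle,\qquad\ddot e_j+\lambda_0e_j=-\Lambda\langle\phi,Z_j\rangle,\\
f(0)=La/\psi(0),\qquad e(0)=A\beta/\sqrt{\psi(0)},\qquad\dot f(0)=\dot e(0)=0 .
\end{gathered}
\end{equation}
The right hand sides are computed from the nearest point projection of $X=(f,\dot f,e,\dot e)$ onto $\mathcal K$.

Freeze the right hand sides and integrate. This defines a map on continuous paths with $f$ $\gamma$-Lipschitz. It preserves that class, because \eqref{phi} gives
\begin{equation}\label{intphi}
\int_0^{\ell/\ve}\sup_x|\phi|\,dz=\tO(\ve^{2\delta}).
\end{equation}
The integration is bounded in $\|\cdot\|_*$ uniformly in $\ve$, so the map is a contraction by Lemma \ref{Lphi}. Hence \eqref{Cauchy} has a solution, which is continuous in $(a,\beta)$.

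Let $[0,z_*]$ be the largest interval on which $X\in\mathcal K$. Then $z_*>0$. On this interval $v=\mathbf w+\phi$ satisfies
$$S(v)=G\sum_j\Big[\big(\Lambda\langle\phi,w'_j\rangle-\ddot f_j\big)Y_j+\big(\ddot e_j+\lambda_0e_j+\Lambda\langle\phi,Z_j\rangle\big)Z_j\Big]=0,$$
and $\cB v=0$ at $z=0$. We shall see that $z_*=\ell/\ve$. Then $v$ solves \eqref{Pv} except on the arc $z=\ell/\ve$, where
\begin{equation}\label{defect}
\cB v=\sum_j(-\dot f_jY_j+\dot e_jZ_j).
\end{equation}

\section{Derivation of the reduced equations: Toda system}\label{s5}

\subsection{The positions of the layers}
The next lemma serves for both existence and non-existence. Put $x_j=(f_j+f_{j+1})/2$ for $0<j<N$, $x_0=f_1-L$, $x_N=f_N+L$, and $\mathfrak S_j=(x_{j-1},x_j)$.

\begin{lemma}\label{Lmom}
Let $v=W+\varphi$ solve $S(v)=0$ in the tube for $0\le z\le z_*$. Assume that $|f|+|f_\theta|=\tO(1)$ and $e^{-(f_{j+1}-f_j)}=\tO(\ve^2)$. Assume also that $|\varphi|+|\nabla\varphi|$ is $\tO(\ve^{1/2})$ everywhere and $\tO(\ve^{1+4\delta})$ on the curves $x=x_j$. Then there are functions $y=\psi f/L+\tO(\ve^{1/2})$ and $\pi$ such that
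\begin{equation}\label{red}
\begin{aligned}
y_j'&=\pi_j+O(n_j)+\tO(\ve^{4\delta}),\\
\pi_j'&=-Ky_j-\partial_{y_j}U+\frac{k}{2\varrho\ve L\psi}\int_{\mathfrak S_j}\varphi_z^2\,dx+O(n_j)+\tO(\ve^{4\delta}),
\end{aligned}
\end{equation}
where $n_j=(\ve L)^{-1}|\int_{\mathfrak S_j}\varphi_x\varphi_z\,dx|$. At $z=0$, and at $z=\ell/\ve$ if $z_*=\ell/\ve$,
\begin{equation}\label{redB}
B_i(y_j,\pi_j)=-\frac1{\varrho\ve L\psi}\int_{\mathfrak S_j}\fm G\,(\cB v)\,v_x\,dx+\tO(\ve).
\end{equation}
\end{lemma}

\begin{proof}
Let $F(v)=\frac12v^2-\frac1{p+1}v_+^{p+1}$. The equation has the Lagrangian
$$\mathfrak L=\fm\big[\tfrac12v_x^2+Hv_xv_z+\tfrac12Gv_z^2+F(v)-\tfrac12\ve^2c_0v^2\big].$$
Multiplying it by $\fm v_x$ gives $\partial_x\mathcal T^x+\partial_z\mathcal T^z=-\ve\mathfrak L_t$. Here $\mathfrak L_t$ is the derivative of the coefficients in $t$, and
$$\mathcal T^z=\fm(Gv_z+Hv_x)v_x,\qquad\mathcal T^x=\fm\big[\tfrac12v_x^2-\tfrac12Gv_z^2-F(v)+\tfrac12\ve^2c_0v^2\big].$$
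Thus $P_j=-(\ve\varrho)^{-1}\int_{\mathfrak S_j}\mathcal T^zdx$ satisfies
\begin{equation}\label{mom}
\ve^2\varrho\,\partial_\theta P_j=\big[\mathcal T^x-\dot x\,\mathcal T^z\big]_{x=x_{j-1}}^{x=x_j}+\ve\int_{\mathfrak S_j}\mathfrak L_t\,dx .
\end{equation}
We estimate the terms in turn.

\noindent$\bullet$ At $x=x_j$ we have $v=2C_pe^{-(f_{j+1}-f_j)/2}+\tO(\ve^{1+4\delta})$ and $\nabla v=\tO(\ve^{1+4\delta})$, with the convention $f_0=-\infty$, $f_{N+1}=\infty$. So the flux there is $-2C_p^2\psi e^{-(f_{j+1}-f_j)}+\tO(\ve^{2+4\delta})$.

\noindent$\bullet$ On $\mathfrak S_j$ we have $x=\tO(1)$ and $v=w_j+\tO(\ve^{1/2})$ in $C^1$. Hence
\begin{equation}\label{vxvz}
\psi\int_{\mathfrak S_j}v_xv_z=-\ve\varrho(P_j+\psi bf_j)+\tO(\ve^{3/2}).
\end{equation}
Using $\fm_t(0,\theta)=0$ and $F(w)=\frac12w'^2$, we also get
$$\int_{\mathfrak S_j}\mathfrak L_t=\ve\varrho\,\fm_{tt}f_j+\psi b\int_{\mathfrak S_j}v_xv_z+\frac{\psi k}2\int_{\mathfrak S_j}\varphi_z^2+\tO(\ve^{3/2}).$$

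\noindent$\bullet$ Let $\tilde f_j=f_j-\varrho^{-1}\langle\varphi,w_j'\rangle=f_j+\tO(\ve^{1/2})$. Expanding $v=W+\varphi$ gives
$$\int_{\mathfrak S_j}v_xv_z=-\ve\varrho\,\partial_\theta\tilde f_j+\int_{\mathfrak S_j}\varphi_x\varphi_z+\tO(\ve^{3/2}).$$

By the last formula and \eqref{vxvz}, the pair $(\tilde f_j,P_j)$ satisfies the first equation of \eqref{Ham} up to $O(Ln_j)+\tO(\ve^{1/2})$. By \eqref{mom} it satisfies the second one with the extra terms
$$\frac{2C_p^2\psi}{\varrho\ve^2}\Big(e^{-(\tilde f_j-\tilde f_{j-1})}-e^{-(\tilde f_{j+1}-\tilde f_j)}\Big)+\frac{\psi k}{2\varrho\ve}\int_{\mathfrak S_j}\varphi_z^2+\tO(\ve^{4\delta}).$$
Apply \eqref{subst} to $(\tilde f_j,P_j)/L$ and use \eqref{L} to obtain \eqref{red}. Finally, at the ends $\mathcal T^z=\fm G(\cB v-\ve c_2v)v_x$, and $\int_{\mathfrak S_j}\fm Gc_2vv_x=\tO(\ve)$ by an integration by parts. This gives \eqref{redB}.
\end{proof}

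\subsection{The resonant modes}
We return to the function $v$ of Section \ref{s4}, for which $\varphi=\mathcal Z+\phi$. On $x=x_j$ we have $d\ge\frac12|\ln\ve|$, so Lemma \ref{Lmom} applies by \eqref{delta} and \eqref{phi}. Put
$$\vartheta_j(z)=\sqrt{\lambda_0}\int_0^z\big(1-\tfrac12\ve kf_j\big)\,dz .$$

\begin{lemma}\label{Lwave}
On $[0,z_*]$ we have $|e|+|\dot e|\le CA$ and
$$\langle v_z,Z_j\rangle=-A\sqrt{\lambda_0/\psi}\,\big(\beta_j\sin\vartheta_j+\tO(\ve^{2\delta})\big).$$
\end{lemma}

\begin{proof}
Let $\mathsf e=\langle\varphi,Z_j\rangle=e_j+O(\sup_x|\phi|)+\tO(\ve^2)$ and $\mathsf g=\langle v_z,Z_j\rangle$. Since $v_z=\sum\dot e_iZ_i+\tO(\ve)$ and $Z$ is even,
$$\mathsf g=\dot e_j+\tO(\ve),\qquad\dot{\mathsf e}=\mathsf g+\tO(\ve^2),\qquad\dot{\mathsf g}=\langle v_{zz},Z_j\rangle+\tO(\ve^2).$$
Multiply $S(v)=0$ by $Z_j/G$ and integrate in $x$, moving the $x$-derivatives onto the test function. Up to $\tO(\ve^2)$, the terms other than $\dot{\mathsf g}$ are as follows.
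\begin{itemize}
\item The terms with $v_{xz}$ and $v_z$ give $-\ve b\,\mathsf g+\ve(b+\psi_\theta/\psi)\mathsf g=(\dot\psi/\psi)\mathsf g$.
\item The term $(\partial_x^2-1+pw_j^{p-1})\varphi$ gives $\lambda_0(1-\ve kf_j)\mathsf e$.
\item By \eqref{inter}, $W^p-\sum w_i^p$ gives $\tO(\ve^2)$, and $p(W^{p-1}-w_j^{p-1})\varphi$ gives $\tO(\ve^{\bar p}A)$.
\item The term $\mathbf N(\mathcal Z)$ gives $c_3e_j^2+\tO(A^3+\ve A^2)$, with a constant $c_3$.
\item The term $\mathbf N(\mathcal Z+\phi)-\mathbf N(\mathcal Z)$ gives $\tO(A\sup_x|\phi|)$. For $p<2$ we use here that $|(W+h)_+^{p-1}-W^{p-1}|\le W^{p-2}|h|$ and $\int W^{p-2}Z_j\le C$.
\end{itemize}
Consequently $\zeta=\mathsf e-i\mathsf g/\sqrt{\lambda_0}=\tO(A)$ solves
$$\dot\zeta=\Big(i\dot\vartheta_j-\frac{\dot\psi}{2\psi}\Big)\zeta+\ve c_4(\theta)\bar\zeta+c_5(\zeta+\bar\zeta)^2+\mathcal R .$$
Here $c_5$ is constant, $|c_4|+|\partial_\theta c_4|=\tO(1)$, and $\int|\mathcal R|\,dz=\tO(A\ve^{2\delta})$ by \eqref{intphi}. The function
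$$\zeta_1=\zeta+\frac1{i\sqrt{\lambda_0}}\Big[\frac{\ve c_4}2\bar\zeta+c_5\Big(-\zeta^2+2|\zeta|^2+\frac{\bar\zeta^2}3\Big)\Big]$$
solves the same equation without the terms in $c_4,c_5$. The additional error is $\tO(A^3+\ve A^2+\ve^2A)$, and its integral is again $\tO(A\ve^{2\delta})$. Integrating from $\zeta(0)=e_j(0)+\tO(\ve)$ yields $\zeta=A\psi^{-1/2}\beta_je^{i\vartheta_j}+\tO(A\ve^{2\delta})$.
\end{proof}

\subsection{The system for $(a,\beta)$}
On $\mathfrak S_j$ we have $\nabla\varphi=(e_jZ_j',\dot e_jZ_j)+\tO(\ve)$. Thus $n_j=\tO(\ve^{1/2})$ by parity. By Lemma \ref{Lwave}, the integral term in \eqref{red} equals
$$r\beta_j^2\,\mathsf k\,(1-\cos2\vartheta_j)+\tO(\ve^{4\delta}),\qquad r=\frac{\lambda_0\ve^{2\delta}}{4\varrho L}\,(1+O(\ve)).$$
The oscillating part has a primitive in $s$ of size $\tO(\ve)$, which we absorb into $\pi$. Lemma \ref{Lode} now shows that $(y,\pi)$ is $\tO(\ve^{4\delta})$-close to the solution of \eqref{JT} with $I=r\beta^2:=(r\beta_j^2)_j$.

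In particular $|f|\le CL$, $f_{j+1}-f_j\ge L-C$ and $|\partial_\theta\tilde f|\le CL$. By \eqref{phi} and the definition of $\tilde f$, also $|\dot f|\le C\ve L^2$. So $X$ stays in the interior of $\mathcal K$, and $z_*=\ell/\ve$.

At $z=\ell/\ve$ define
$$\mathcal D^1_j=-\frac1{\varrho\ve L\psi}\int_{\mathfrak S_j}\fm G\,(\cB v)\,v_x\,dx,\qquad\mathcal D^2_j=-\frac{\sqrt{\psi/\lambda_0}}A\langle\cB v,Z_j\rangle .$$
The map $\mathcal D=(\mathcal D^1,\mathcal D^2)$ is continuous in $(a,\beta)$. After normalization, the matrix of these $2N$ functionals on the functions $Y_j,Z_j$ is $o(1)$-close to the identity. By \eqref{defect}, \emph{every zero of $\mathcal D$ gives a solution of \eqref{P}}. With $\tau=\sqrt{\lambda_0}\,\ell/\ve$, we have proved that
\begin{equation}\label{D}
\mathcal D^1=\cS_L(a,r\beta^2)+\tO(\ve^{4\delta}),\qquad\mathcal D^2_j=\beta_j\sin\big(\tau-\Theta_j(a,r\beta^2)\big)+\tO(\ve^{2\delta}),
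\end{equation}
where
$$\Theta_j(a,I)=\tfrac12\sqrt{\lambda_0}\,L\int_0^T\mathsf k\,y_j(s;a,I)\,ds=O(L).$$

\section{Choice of the parameters}\label{s6}

\subsection{Proof of Proposition \ref{Pred}}\label{s61}
Let $\tau$ range over $[n\pi,(n+1)\pi]$. Then $\ve$ varies by a factor $1+O(\ve)$, so we may keep $L$ and $r$ fixed. We look for a sphere $|\beta|^2=\varsigma$ on which the main terms in \eqref{D} do not nearly vanish. The tool is polynomial approximation, as in Yomdin's quantitative Sard theorem \cite{YC}.

Let $\mathcal X$ be the set of $(a,h,\tau)$ with $\cN(a)\le M$, $h\in[0,1]^N$ and
$$|\cS_L(a,rh)|\le\ve^{3\delta},\qquad\sqrt{h_j}\,|\sin(\tau-\Theta_j(a,rh))|\le\ve^\delta\quad\text{for all }j .$$
In these thresholds $\ve$ is frozen at $\tau=n\pi$.

\begin{lemma}\label{Lsard}
The image of $\mathcal X$ under $(a,h,\tau)\mapsto(\tau,\varsigma)$, $\varsigma=\sum h_j$, has area $\tO(\ve^{\delta/5})$.
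\end{lemma}

\begin{proof}
At a point of $\mathcal X$, for each $j$, either $h_j\le\ve^{\delta/2}$, or $|\tau-\Theta_j-l_j\pi|\le\ve^{\delta/2}$ for an integer $l_j=n+O(L)$. This splits $\mathcal X$ into $O(L^N)$ parts. Subdivide further by letting $a$ range in cubes of side $\ve^{\delta/(20N)}$ that meet $\{\cN\le M\}$. These cubes lie in $\{\cN\le2M\}$. There are now $\tO(\ve^{-\delta/20})$ parts.

By Lemma \ref{Lode}, on each part $\cS_L$ and $\Theta$ differ by at most $\ve$ from Taylor polynomials in $(a,I)$ of a degree depending only on $N,\delta$. So each part lies in a semialgebraic set of bounded complexity, on which the bound for $\cS_L$ and the chosen alternatives hold with an extra factor $3$. It suffices to show that the image of such a set has area $\mathsf s=\tO(\ve^{\delta/4})$.

We use standard facts from \cite{BCR,YC}, in which the constants depend only on the complexity. The projection has a semialgebraic section of bounded complexity over its image. This section is $C^1$ off an algebraic curve of bounded degree, which also contains the boundary of the image. The $\eta$-neighbourhood of such a curve has area $O(\eta)$ in a fixed rectangle. Hence the image contains a square of side $c\,\mathsf s$ on which the section is $C^1$. Lift the boundary of this square to a loop. Each coordinate has boundedly many monotone pieces on the loop, so its variation is at most $C$ times its oscillation.

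The action $\mathfrak A(a,I)=\frac12\sum q(y_j,y_j)+\int_0^T(\mathsf k\,I\cdot y-U)\,ds$ of the solution of \eqref{JT} satisfies
$$d\mathfrak A=\cS_L\cdot dy(T)+\frac2{\sqrt{\lambda_0}L}\,\Theta\cdot dI .$$
Since $\oint d\mathfrak A=0$, we get $\oint\Theta\cdot dh=\tO(\ve^{3\delta}/r)=\tO(\ve^\delta)$. In both alternatives $\oint(\tau-\Theta_j)\,dh_j=\tO(\ve^{\delta/2})$, because constants integrate to zero. Therefore
$$(c\,\mathsf s)^2=\Big|\oint\tau\,d\varsigma\Big|=\tO(\ve^{\delta/2}).\qedhere$$
\end{proof}

Let $\mu=\delta/6$. By Fubini's theorem, for $\tau$ outside a set of measure $n^{-\mu}$ there is $\varsigma\in[\frac12,1]$ such that $(\tau,\varsigma)$ is not in the image of $\mathcal X$. On $\cO_L\times\{|\beta|^2<\varsigma\}$, join $\mathcal D$ linearly to its main part in \eqref{D}.

A zero of this homotopy gives a point $(a,\beta^2,\tau)\in\mathcal X$, so it has $|\beta|^2\ne\varsigma$. By Lemma \ref{Lode} it also has $\cS_L(a)=\tO(\ve^{2\delta})$, so $a\notin\partial\cO_L$. The degree is therefore constant along the homotopy. By Lemma \ref{Lpar} and {\bf(D)} it is odd. Thus $\mathcal D$ has a zero. The stated estimates follow from Section \ref{s5} and Lemma \ref{Lode}. \qed

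\subsection{The limit $L\to\infty$ and an a priori bound}\label{s62}
From now on $I=0$. We pass to the limit through collisions by means of Flaschka's Lax pair \cite{Fl}.

\begin{lemma}\label{Llim}
Let $L\to\infty$ along a sequence with $\cN(a)$ bounded. The data $K,\psi,\omega$ may vary, provided they converge in $C^2$ and the limits of $\psi,\omega$ are positive. Along a subsequence, $\cS_L(a)\to\cS_\infty$ and $y-\psi\rho\to h$ uniformly, with $h_1\le\dots\le h_N$. There are commuting symmetric Lipschitz matrices $\bX(s),\bP(s)$ and a matrix $\Upsilon(s)$, $|\Upsilon|\le|\rho|$, such that $\bX$ has eigenvalues $h_j$ and, for all continuous $F$,
\begin{gather}
\bX'=\bP,\qquad\bP'=-K\bX-(J\psi)\Upsilon,\qquad\tr(\Upsilon F(\bX))=\sum\rho_jF(h_j)\quad\text{a.e.},\label{lim1}\\
\tr\big(F(\bX)B_i\bX\big)=\sum_j\big(i\,\cS_{\infty,j}-\rho_jB_i\psi\big)F(h_j)\quad\text{at }s=iT,\ i=0,1.\label{lim2}
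\end{gather}
The number $1+|\bX(0)|+|\bP(0)|$ is comparable to $1+\lim\cN(a)$. For $F=F(s,x,\pi)$ of class $C^1$, evaluated at $(s,\bX,\bP)$,
\begin{equation}\label{lim3}
\frac d{ds}\tr F=\tr\big[F_s+F_x\bP-F_\pi\big(K\bX+(J\psi)\Upsilon\big)\big].
\end{equation}
\end{lemma}

\begin{proof}
For finite $L$ put $h=y-\psi\rho$ and $\mathsf X=\diag h$. Let $\mathsf P$ be the symmetric tridiagonal matrix with diagonal $h'$ and off-diagonal entries $\sqrt{U_j}$. Let $\mathsf B$ be the antisymmetric tridiagonal matrix with $\mathsf B_{j+1,j}=L\sqrt{U_j}/(2\psi)$. Using $L\alpha_j\cdot h/\psi=-\ln(U_j/\omega)$, one checks entry by entry that $[\mathsf X,\mathsf P]=O(1/L)$ and
$$\mathsf X'=[\mathsf B,\mathsf X]+\mathsf P+O(\epsilon_L),\qquad\mathsf P'=[\mathsf B,\mathsf P]-K\mathsf X-(J\psi)\diag\rho+O(\epsilon_L),$$
where $\epsilon_L=\sum\sqrt{U_j}(1+|\ln U_j|)$. By Lemma \ref{Lode}, $\epsilon_L$ is bounded and tends to $0$ in $L^1$.

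Let $\mathsf O$ be an orthogonal solution of $\mathsf O'=\mathsf B\mathsf O$. The matrices $\mathsf O^T\mathsf X\mathsf O$ and $\mathsf O^T\mathsf P\mathsf O$ are uniformly Lipschitz. Let $\bX,\bP$ be their limits, and let $\Upsilon$ be the weak limit of $\mathsf O^T(\diag\rho)\mathsf O$. Then \eqref{lim1} holds. Formula \eqref{lim2} follows because the trace involves only the diagonal of $\mathsf P$. The $h_j$ are ordered because $U$ is bounded, and the comparison of sizes follows from $|\mathsf P|^2=|h'|^2+2U$. For polynomials, \eqref{lim3} follows from $[\bX,\bP]=0$ and the cyclicity of the trace. The general case follows by approximation.
\end{proof}

The next estimate is of Landesman--Lazer type \cite{LL}. It requires no non-resonance of the iterates of the billiard orbit.

\begin{lemma}\label{Lapr}
Assume {\bf(A2)}, and let $(\psi,\omega)$ range over a $C^2$-compact family of positive functions. There are $\lambda_*,M_*>0$ with the following property. For each $M>M_*$ there is $c>0$ such that
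$$|\cS_L(a)|\ge c\qquad\text{if }M_*\le\cN(a)\le M\text{ and }L\ge1/c,$$
also when $K$ is replaced by $K+\lambda$ with $0\le\lambda\le\lambda_*$.
\end{lemma}

\begin{proof}
Otherwise Lemma \ref{Llim} gives a sequence of limits $(\bX,\bP)$, for potentials $K+\lambda$ with $0\le\lambda\to0$, such that $\cS_\infty=0$ and $M:=|\bX(0)|+|\bP(0)|\to\infty$.

By \eqref{lim1}, a subsequence of $\bX/M$ converges in $C^1$ to a non-zero matrix solution of $J\mathbf Y=0$. Since $\mathbf Y(0)$ and $\mathbf Y'(0)$ commute, $\mathbf Y=\diag(\mathsf y_1,\dots,\mathsf y_N)$ in a fixed orthonormal basis. The joint eigenvalues of $(\bX,\bP)/M$ converge uniformly to $(\mathsf y_j,\mathsf y_j')$. Hence
$$\rho\cdot h/M\to\Phi:=\tfrac12\sum_{j<l}|\mathsf y_j-\mathsf y_l| .$$

\noindent{\bf Step 1.} Distinct solutions $\mathsf y_j$ have distinct Cauchy data at every $s$. So for large $M$ there is a function $F$ that equals $\mathsf y_j(s)\pi-\mathsf y_j'(s)x$ within distance $cM$ of $M(\mathsf y_j(s),\mathsf y_j'(s))$, for every $j$. Then $F_\pi=\bX/M+o(1)$, and \eqref{lim1} and \eqref{lim3} give
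\begin{equation}\label{LL}
[\tr F]_0^T=-\lambda\int\tr(F_\pi\bX)-\int(J\psi)\Phi+o(1)\le-\int(J\psi)\Phi+o(1).
\end{equation}

At the endpoint $s=iT$ we can write $\tr F=\tr(F_\pi B_i\bX)-\tr(\mathbf Q\bX)$. Here $\mathbf Q$ has eigenvalue $B_i\mathsf y_j$ on the joint eigenvectors attached to $\mathsf y_j$. By \eqref{lim2}, the trace of $B_i\bX$ on each eigenspace of $\bX$ is $O(1)$. Since $\mathbf Q=B_i\bX/M+o(1)$, the trace of $\mathbf Q$ on that eigenspace is $o(1)$. It belongs to a fixed finite set, so it vanishes for large $M$. Thus $\tr(\mathbf Q\bX)=0$, and
\begin{equation}\label{group}
\sum_{j:\ \mathsf y_j(iT)=x}B_i\mathsf y_j=0\qquad\text{for all }x\in\R .
\end{equation}
Moreover $F_\pi$ is a function of $\bX$ alone at this endpoint, obtained by rounding the eigenvalues of $\bX/M$. So \eqref{lim2} gives $\tr F=-(B_i\psi)\Phi+o(1)$. Now \eqref{LL} becomes
$$q(\psi,\Phi)=(B_1\psi)\Phi(T)-(B_0\psi)\Phi(0)-\int(J\psi)\Phi\ \ge\ 0 .$$

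\noindent{\bf Step 2.} On $(0,T)$, $J\Phi$ is a finite non-negative combination of Dirac masses. By \eqref{group}, the pairs with $\mathsf y_j(0)\ne\mathsf y_l(0)$ contribute zero in total to $B_0\Phi$. The other pairs contribute $\frac12|\mathsf y_j'(0)-\mathsf y_l'(0)|$. Thus $B_0\Phi\ge0$, and likewise $B_1\Phi\le0$. So every term in
$$q(\psi,\Phi)=\psi(T)B_1\Phi-\psi(0)B_0\Phi-\int\psi\,J\Phi$$
is non-positive. By Step 1 they all vanish, and $\Phi=0$ by {\bf(A2)}. Then all the $\mathsf y_j$ coincide, and they vanish by \eqref{group} and {\bf(A2)}. This contradicts $\mathbf Y\ne0$.
\end{proof}

We also record the Liouville transformation. For a smooth $\fb>0$, the substitution $y=\fb\tilde y$, $d\tilde s=ds/\fb^2$ preserves the form of \eqref{JT}. It changes $a$ and $\cS_L$ by positive factors, and it changes the data by
\begin{equation}\label{Liou}
(K,\psi,\omega,\kappa_0,\kappa_1)\mapsto\big(\fb^3J\fb,\ \psi/\fb,\ \fb^2\omega,\ \fb(0)B_0\fb,\ -\fb(T)B_1\fb\big).
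\end{equation}

\subsection{Proof of Proposition \ref{Pdeg} in case (i)}

\begin{lemma}\label{Laut}
Let $\mathcal V$ be smooth on $\R^N$ with $\nabla^2\mathcal V\ge I$, and let $\cO=\{\mathcal V<E\}\ne\emptyset$. Let $\Psi_s(a)=(\mathsf q_s(a),\mathsf p_s(a))$ be the position and velocity of the solution of $y''=-\nabla\mathcal V(y)$ starting from rest at $a$. If $\mathsf p_T\ne0$ on $\partial\cO$, then $\deg(\mathsf p_T,\cO)$ is odd.
\end{lemma}

\begin{proof}
Consider $F_s(a,\tilde a)=\Psi_{T-s}(a)-\Psi_{-s}(\tilde a)$. For every $s$, its zeros are given by $\Psi_T(a)=(\tilde a,0)$. They satisfy $\mathcal V(a)=\mathcal V(\tilde a)$, so none lies on $\partial(\cO\times\cO)$. By excision in $\tilde a$, the map $F_0=(\mathsf q_T(a)-\tilde a,\mathsf p_T(a))$ has degree $\pm\deg(\mathsf p_T,\cO)$. By reversibility,
$$F_{T/2}=\big(\mathsf q_{T/2}(a)-\mathsf q_{T/2}(\tilde a),\ \mathsf p_{T/2}(a)+\mathsf p_{T/2}(\tilde a)\big).$$
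In particular $\mathsf p_{T/2}\ne0$ on $\partial\cO$. Lemma \ref{Lpar}, with $\beta=a-\tilde a$, gives $\deg\mathsf p_T\equiv\deg\mathsf p_{T/2}\pmod2$. Now iterate. As $s\to0$ we have $\mathsf p_s/s\to-\nabla\mathcal V$, which has degree $\pm1$.
\end{proof}

By Lemma \ref{Lapr}, for $M$ and then $L$ large, $\deg(\cS_L,\{\cN<M\})$ does not change when $K$ is replaced by $K+\lambda$ with $\lambda>0$ small. So in computing it we may assume $0<\mathfrak d<1$. Write
\begin{equation}\label{abcd}
R_0=\mathsf aR_1+\mathsf cD_1,\qquad D_0=\mathsf bR_1+\mathsf dD_1 .
\end{equation}
Then $\mathsf{ad}=\mathfrak d$ and $\mathsf{bc}=\mathfrak d-1$, so ellipticity means $\mathsf{abcd}<0$. Choose $l>0$ with $l\,\mathsf{ac}+l^{-1}\mathsf{bd}=0$, and set $\fb=(lR_0^2+l^{-1}D_0^2)^{1/2}$. Then $B_0\fb=B_1\fb=0$, and $J\fb=\fb^{-3}$ by Pinney's formula \cite{Pi}.

Deform $(\psi,\omega)$ linearly to $(\fb,\fb^{-2})$. By Lemma \ref{Lapr} the degree is unchanged, after enlarging $M$ if necessary. The transformation \eqref{Liou} now produces the Neumann problem for
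$$y''=-\nabla\mathcal V(y),\qquad\mathcal V(y)=\tfrac12|y|^2+\sum_je^{L(1-\alpha_j\cdot y)} .$$
The function $\mathcal V$ is comparable to $\cN^2$, uniformly in $L$. By Lemma \ref{Lapr} and excision, the degree can be computed on $\{\mathcal V<E\}$ for a large fixed $E$. It is odd by Lemma \ref{Laut}. Together with Lemma \ref{Lapr}, this gives {\bf(D)} with $\cO_L=\{\cN<M\}$. \qed

\subsection{Proof of Proposition \ref{Pdeg} in case (ii)}\label{s64}
By \eqref{Liou} with $\fb=\psi$, we may assume that $\psi=1$, that $K>0$, and that $\kappa_0,\kappa_1$ are small. Let $\mathbf 1=(1,\dots,1)$. The map $\cS_L$ is the product of a map of $\mathbf 1^\perp$ and a linear map of $\R\mathbf 1$, and the latter is invertible by {\bf(A2)}. So we work in $\mathbf 1^\perp$.

\medskip\noindent{\bf Step 1: the limit of the shooting map.}
Let $a=\rho+h^0$, where $h^0$ has strictly increasing entries. Consider
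\begin{equation}\label{sheet}
x_j''+K\Big(x_j+\frac12\sum_l\sgn(x_j-x_l)\Big)=0,\qquad x(0)=h^0,\quad x'(0)=-\kappa_0a .
\end{equation}
As long as the $N$ points $(x_j,x_j')$ are distinct, all crossings are transversal. The solution is then unique and depends continuously on the data. Call the data \emph{regular} if these points are distinct on $[0,T]$ and the $x_j(T)$ are distinct. This is an open condition.

For regular data apply Lemma \ref{Llim}. By \eqref{lim2}, the joint eigenvalues of $(\bX,\bP)$ start at $(x_j(0),x'_j(0))$. While they are distinct, we can use \eqref{lim3} with $F$ localized near one of them. This shows that they are the phase curves of $C^1$ functions, whose crossings are therefore isolated. Together with \eqref{lim1} it shows that these functions solve \eqref{sheet}. Hence $h$ is the increasing rearrangement of $x$ on $[0,T]$. By \eqref{lim2},
$$\cS_L(a)\to\cS_\infty(a)=B_1(h+\rho),$$
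uniformly on compact sets of regular data. The limit is continuous in $(a,\kappa_0,\kappa_1)$. It therefore suffices to take $\kappa_0=\kappa_1=0$ and to find a bounded open set, with regular closure, on which $\cS_\infty$ has degree $\pm1$.

\medskip\noindent{\bf Step 2: homothetic solutions.}
For $h^0=\eta\rho$ with $\eta>0$ small, we have $x=\zeta\rho$, where
$$\zeta''+K(\zeta+\sgn\zeta)=0,\qquad\zeta(0)=\eta,\quad\zeta'(0)=0 .$$
The energy $\frac12\zeta'^2+K(|\zeta|+\frac12\zeta^2)$ has a bounded logarithmic derivative, so it stays comparable to $\eta$. At the zeros $s_1<s_2<\cdots$ of $\zeta$ put $\Delta_n=2|\zeta'(s_n)|/K(s_n)$, which is comparable to $\sqrt\eta$. As $\eta\to0$, both $s_{n+1}-s_n$ and $\Delta_{n+1}$ equal $(1+o(1))\Delta_n$, uniformly in $n$.

The winding angle of $(\zeta,\zeta')$ over $[0,T]$ is continuous in $\eta$ and diverges as $\eta\to0$. So there are intervals $[\eta_1,\eta_2]$, arbitrarily close to $0$, on which $\zeta(T)>0$ and at whose ends $\zeta'(T)$ has opposite signs. The corresponding data are regular.

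\medskip\noindent{\bf Step 3: transverse directions.}
Let $h^0=\eta\rho+\xi$ with $\xi\perp\mathbf 1,\rho$ small, and write $x=\zeta\rho+\upsilon$. Near $s_n$, the crossing time of $x_j$ and $x_l$ moves by $-(\upsilon_j-\upsilon_l)/((j-l)\zeta'(s_n))+O(|\xi|^2)$. So, up to $O(|\xi|^2)$, $\upsilon$ solves $J\upsilon=0$ between the $s_n$, and at $s_n$ its derivative jumps by $-2\mathcal M\upsilon/\Delta_n$, where
$$(\mathcal M\upsilon)_j=\sum_{l\ne j}\frac{\upsilon_j-\upsilon_l}{|j-l|} .$$

The matrix $\mathcal M$ is symmetric, $\mathcal M\mathbf 1=0$ and $\mathcal M\rho=2\rho$. We claim that its other eigenvalues exceed $2$. Let $\upsilon$ be the indicator of $\{j>l\}$. Then $(\mathcal M\upsilon)_j$ is strictly decreasing both for $j\le l$ and for $j>l$. So in the coordinates $\alpha_j\cdot\upsilon$ on $\R^N/\R\mathbf 1$, the matrix $\mathcal M$ has negative off-diagonal entries. In these coordinates $\rho$ is a positive eigenvector, and the claim follows from the Perron--Frobenius theorem.

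Consider the scalar problem for an eigenvalue $\lambda>2$, with $\upsilon(0)=1$ and $\upsilon'(0)=0$. Put $b_n=-\upsilon(s_n)/(\Delta_n\upsilon'(s_n+))$. Then $b_1=\frac1{2\lambda}+o(1)$. If $b_n\in[0,\frac12]$, then $\upsilon'=(1+o(1))\upsilon'(s_n+)$ up to the next zero of $\zeta$ or up to $T$, and
$$b_{n+1}=\Big(2\lambda-\frac1{1-b_n}\Big)^{-1}+o(1)\in\Big[0,\frac12\Big].$$
By induction, $\upsilon'(T)\ne0$ when $\eta$ is small.

Thus $\cS_\infty=\zeta'(T)\rho+\mathcal T_\eta\xi+O(|\xi|^2)$ for $\eta\in[\eta_1,\eta_2]$, where $\mathcal T_\eta$ is a continuous family of automorphisms of $\{\mathbf 1,\rho\}^\perp$. This map has degree $\pm1$ on a thin cylinder $\{\eta_1<\eta<\eta_2,\ |\xi|<\epsilon\}$, and {\bf(D)} follows. Under \eqref{WYcond} we have $\kappa_0=\kappa_1=0$, so $\eta_2$ may be taken arbitrarily small. This gives the last assertion of the proposition. \qed

\section{Non-existence: proof of Theorem \ref{T2}}\label{s7}

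For a smooth function $l>0$, the change $(\fa,V)\mapsto(l\fa,l^{-1/(2\sigma)}V)$ preserves $\hat g$ and multiplies $m$ by $l^{(p+1)/(p+3)}$. So every smooth $\psi>0$ occurs for some pair inducing $\hat g$.

Part (a) follows from Theorem \ref{T1}. Let $\phi_1>0$ be the first eigenfunction of $q$, so that $J\phi_1=-\lambda_1\phi_1$ and $B_i\phi_1=0$. If $\Gamma$ is unstable, then $\psi=\phi_1$ satisfies \eqref{WYcond}. This gives the existence claim in (b).

\subsection{The reduced equations of an arbitrary cluster}
Let $v=W+\varphi$ come from an $N$-cluster with $N\ge2$. Mollifying $f$ at scale $\ve$ in $\theta$, we may assume that $\ddot f=\tO(\ve)$. By \eqref{Aloc}, \eqref{Bloc} and \eqref{inter}, $S(W)$, $\cB W$ and $\nabla_{\rm tan}\cB W$ are $O(\varpi)$, where $\varpi=\sqrt\ve\,e^{-3d/4}+\ve^{1+4\delta}$. For every $\epsilon>0$, \eqref{class} gives $|v^p-W^p|\le\epsilon|\varphi|+C_\epsilon\varpi$ when $\ve$ is small. Lemma \ref{Llin} for $\cA-1$ then yields $|\varphi|+|\nabla\varphi|\le C\varpi$.

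On $x=x_j$ we have $d\ge(1-o(1))|\ln\ve|$, so Lemma \ref{Lmom} applies. Moreover $\int_{\mathfrak S_j}|\nabla\varphi|^2=O(\ve)$. With $\fu_j=LU_j/\psi$ and $\fu=\sum\fu_j$, we obtain, uniformly on $[0,T]$,
\begin{equation}\label{nec}
y'=\pi+o(1),\qquad\pi'=-Ky+\sum\fu_j\alpha_j+o(1),\qquad B_i(y,\pi)=o(1).
\end{equation}
By \eqref{class}, $\ln U_j\le o(L)$, and hence $\rho\cdot y\ge(1-o(1))|\rho|^2\psi$.

Testing \eqref{nec} with $\phi_1\rho$ gives $0\le\int\fu\,\phi_1=-\lambda_1\int\phi_1\,\rho\cdot y+o(1)$. This is impossible if $\lambda_1>0$, which proves (c).

Put $\mathfrak I=\int_0^T\fu\,ds$. By {\bf(A2)} and \eqref{nec}, $|y|+|\pi|=O(\mathfrak I)+o(1)$ and $\rho\cdot y\le C\mathfrak I+o(1)$. In particular
\begin{equation}\label{Ilow}
\mathfrak I\ge c|\rho|^2\max\psi .
\end{equation}
In the rest of the paper the constants $c,C$ are independent of $N$ and $\psi$.

For a linear combination $\xi$ of products of two Jacobi fields, set
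$$\mathcal F[\xi]=\xi\big(\tfrac12|\pi|^2+U\big)-\tfrac12\xi'\,y\cdot\pi+\big(\tfrac14\xi''+\tfrac12K\xi\big)|y|^2 .$$
If $Je=J\tilde e=0$ and $\mathcal W_e=e\pi-e'y$, then $\mathcal F[e\tilde e]=\frac12\mathcal W_e\cdot\mathcal W_{\tilde e}+e\tilde eU$. We have
$$\mathcal W_e'=e\sum\fu_j\alpha_j+o(1),\qquad U'=\sum\fu_j\,\alpha_j\cdot\Big(\frac{\psi'}\psi y-y'\Big),\qquad U=\frac{\psi\fu}L,$$
and $\fu_j\,\alpha_j\cdot y=\psi\fu_j-U_j\ln U_j=\psi\fu_j+o(1+\fu_j)$. Therefore
\begin{equation}\label{vir}
\mathcal F[\xi]'=\big(\xi\psi'-\tfrac12\xi'\psi\big)\fu+o(\mathfrak I)\qquad\text{in }L^1(0,T).
\end{equation}

\begin{proof}[Proof of the claim in Remark \ref{remEx}]
Here $s\in[-1,1]$, $K=0$ and $\kappa_0=\kappa_1=\kappa>1$, so $\Gamma$ is non-degenerate and unstable. Take $\xi=-s$. At $s=\pm1$ we have $\mathcal F[\xi]=\mp\big(\frac12\kappa(\kappa-1)|y|^2+U\big)+o(\mathfrak I)$. Then \eqref{vir} gives $\int(\frac12\psi-s\psi')\fu\le o(\mathfrak I)$, which is impossible if $\psi>2s\psi'$.
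\end{proof}

\subsection{A monotone quadratic form}
The next lemma is related to the description of hyperbolicity by increasing quadratic forms \cite{Le}.

\begin{lemma}\label{Lform}
If $\Gamma$ is not weakly elliptic, there are multiples $\xi_i$ of $R_iD_i$ such that $\xi_*=\xi_1-\xi_0$ has one of the following forms:
\begin{itemize}
\item[(H)] $\xi_*=e^2+\tilde e^2$, where $e,\tilde e$ are independent Jacobi fields;
\item[(P)] $\xi_*=e^2$, where for each $i$ the field $e$ is a non-zero multiple of $R_i$ or of $D_i$, and $\xi_0'=\xi_1'=-1$ at the zeros of $e$.
\end{itemize}
\end{lemma}

\begin{proof}
In \eqref{abcd} we have $\mathsf{abcd}\ge0$. If this product is positive, (H) follows, after multiplication by $-\sgn(\mathsf{ab})$, from
$$R_0D_0=\mathsf{ab}\,R_1^2+\mathsf{cd}\,D_1^2+(\mathsf{ad}+\mathsf{bc})R_1D_1 .$$

If the product is zero, a member $e$ of $\{R_0,D_0\}$ is proportional to a member of $\{R_1,D_1\}$. Let $e_0,e_1$ be the multiples of the two remaining members with $ee_i'-e'e_i=1$. Then $e_1=e_0+\varkappa e$ for some $\varkappa\in\R$. The sign of $\mathsf{abcd}$ is unaffected by rescaling or permuting either basis. So it can be read from the matrix expressing $(e,e_0)$ in terms of $(e,e_1)$, whose entries are $1,0,-\varkappa,1$.

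Replace $K$ by $K+\lambda$, keeping the Cauchy data of each basis at its own endpoint. Differentiating Wronskians shows that the entry $0$ becomes $-\lambda\int e^2+O(\lambda^2)$. If $\varkappa=0$, the entry $-\varkappa$ becomes $\lambda\int e_0^2+O(\lambda^2)$. Thus $\varkappa\le0$ would make the product negative for small $\lambda>0$, and $\Gamma$ would be weakly elliptic. Hence $\varkappa>0$, and $\xi_i=ee_i$ satisfy (P) with the field $\sqrt\varkappa\,e$.
\end{proof}

\subsection{Completion of the proof}
Assume that $\Gamma$ is not weakly elliptic. Put
$$\xi=\xi_0+\frac sT\xi_*,\qquad\eta=-\frac12\Big(\xi_0'+\frac sT\xi_*'\Big)=-\frac12\xi'+\frac{\xi_*}{2T}.$$
Then $\xi(0)=\xi(T)=0$, and $\eta=\frac12$ at any zero of $\xi_*$. Let $\|\mathcal W\|^2$ be the sum of $\int|\mathcal W_e|^2$ over the one or two fields in Lemma \ref{Lform}.

Integrate the derivative of $\mathcal F[\xi_0]+\frac sT\mathcal F[\xi_*]$. At $s=iT$ this function equals $\mathcal F[\xi_i]$, which is $o(\mathfrak I)$ because $D_i=0$ and $\mathcal W_{R_i}=o(1)$ there. By \eqref{vir},
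\begin{equation}\label{key}
\frac1{2T}\|\mathcal W\|^2+\int(\xi\psi'+\eta\psi)\,\fu\le o(\mathfrak I).
\end{equation}

We claim that $\int\xi_*\fu\le C|\rho|\|\mathcal W\|+o(1)$. In case (H), $|\rho|\|\mathcal W\|$ controls the $L^2$ norms of $\rho\cdot y$ and $\rho\cdot\pi$, and hence, up to $o(1)$, the supremum of $\rho\cdot y$. By \eqref{nec} this supremum controls $\mathfrak I$. In case (P),
$$\int e^2\fu=[e\,\rho\cdot\mathcal W_e]_0^T-\int e'\rho\cdot\mathcal W_e+o(1),$$
and at each endpoint either $e=0$ or $\mathcal W_e=o(1)$. This proves the claim. Since $\eta+C\xi_*\ge c_*>0$ for large $C$, we conclude that
\begin{equation}\label{eta}
\int\eta\,\fu\ge c_*\mathfrak I-C|\rho|\|\mathcal W\|-o(1).
\end{equation}

We now choose $\psi$. Let $\Xi$ be the primitive of $\xi$ with $\max\Xi=0$. At a maximum point of $\Xi$, even at an endpoint, we have $\xi=0$ and $\xi'\le0$. Thus $\eta\ge\xi_*/(2T)$ there, and so $\eta>0$ there. Consequently $\Xi\le-c$ on the set $\{\eta\le0\}$. For $n\ge1$, the function $\psi_n=e^{n\Xi}$ satisfies
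$$\xi\psi_n'+\eta\psi_n=(n\xi^2+\eta)\psi_n\ge-Ce^{-cn}.$$
Take $\psi=\psi_n+\epsilon$ with $\epsilon>0$, so that $\max\psi\ge1$. By \eqref{key}, \eqref{eta} and \eqref{Ilow}, any cluster satisfies
$$\big(c_*\epsilon-Ce^{-cn}-o(1)\big)\mathfrak I\le C\epsilon|\rho|\|\mathcal W\|-\frac1{2T}\|\mathcal W\|^2\le C\epsilon^2|\rho|^2\le C\epsilon^2\mathfrak I .$$
This is false if we first fix $\epsilon$ small and then $n$ large. These choices do not depend on $N$. Hence this $\psi$ admits no $N$-cluster for any $N\ge2$, and the proof of Theorem \ref{T2} is complete. \qed

\end{document}
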